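# The Optimal Error Term in the Stability of DTM-Filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theorem for DTM-filtrations bounds the distance between two persistence modules by a sum of Wasserstein distances and an error term. When the exponent $p$ exceeds $1$, this term grows with the diameter of the underlying data. We replace the diameter with the time $\tau$ at which the underlying filtration covers its convex hull, and show that the best coefficient of $\tau$ is $1-2^{1/p-1}$. We then compute the smallest valid error term exactly: without restriction when $p=1$ or $p\ge4$, and for the other exponents when the bias of the DTM is at most $\tau/10$. We also prove a stability theorem for the Vietoris–Rips version of these filtrations.

## 1 Introduction

A few outliers can completely change the persistence diagram of a Čech filtration. One remedy is to delay the ball around each point according to the distance-to-measure function (DTM) $d_\mu$ of Chazal, Cohen-Steiner and Mérigot [5], which depends on a mass parameter $m\in(0,1)$. At time $t$, the ball around $x$ receives the radius $(t^p-d_\mu(x)^p)^{1/p}$. Buchet, Chazal, Oudot and Sheehy [4] studied the case $p=2$. Anai, Chazal, Glisse, Ike, Inakoshi, Tinarrage and Umeda [1] considered all $p\in[1,\infty]$, under the name of DTM-filtrations.

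The main theorem of [1] concerns probability measures $\mu,\nu$ on $\mathbb R^d$ with supports $X,Y$, and reference measures $\mu',\nu'$ with compact supports $\Gamma\subseteq X$, $\Omega\subseteq Y$. Put
$$W=m^{-1/2}\big(W_2(\mu,\mu')+W_2(\mu',\nu')+W_2(\nu',\nu)\big).$$
The theorem bounds the interleaving distance between the modules of $\mu$ and $\nu$ by
$$W+\max_\Gamma d_{\mu'}+\max_\Omega d_{\nu'}+\Big(1-\frac1p\Big)\big(t^*(\Gamma)+t^*(\Omega)\big).\tag{1}$$
Here $t^*$ is the first time at which all the balls of a reference set have a common point. It is at least half the diameter of that set. An example in [1] shows that a coefficient $1-2^{1/p-1}$ is unavoidable, which leaves a gap with (1).

These filtrations have since been applied to immersed manifolds [8] and adapted to median-of-means weights [9]. We know of no earlier work that closes the gap or removes the diameter for $p>1$.

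**Contributions.** Write $\lambda=2^{1/p-1}$. Let $c$ bound both maxima in (1), and suppose that the balls of each reference set cover its convex hull at time $\tau$.

- We replace (1) with $W+\min\{\lambda c+(1-\lambda)\tau,\ \tau/2\}$ (Theorem 4.1). The covering time never exceeds $t^*$, and can be arbitrarily smaller. Even when the two agree, for $p=2$ and $c=0$ the error drops from $\tau$ to $0.293\,\tau$.
- We determine the best possible error term (Theorem 4.2). It is $\min\{c,\tau/2\}$ for $p=1$. For $p\ge4$ it is $(1-\lambda)\tau$, so that $c$ disappears. For the remaining exponents we give an exact formula when $c\le\tau/10$. At $p=2$ it reads $\tau-\sqrt{\tau^2/2-c^2/4}$.
- We prove a diameter-free bound for the weighted Rips filtrations. These are the ones computed in practice, and (1) does not cover them.

From [1] we take the separate treatment of small and large times, the inclusion in Lemma 3.2(iii), and Example 1. Writing the DTM through barycenters and variances, and selecting a data point by averaging, are ideas from [4, 5, 7]. For unweighted complexes, density in the convex hull was exploited by Attali, Lieutier and Salinas [2].

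**Organisation of the paper.** Section 2 fixes conventions. Section 3 treats general weights. Section 4 contains the two main theorems and the extremal examples. The Rips argument and some calculus are in the appendices.

## 2 Filtrations and interleaving distance

Let $E=\mathbb R^d$, with Euclidean norm $|\cdot|$. Filtrations are indexed by $t\ge0$, and homology has coefficients in a field.

A *$\delta$-interleaving* of persistence modules consists of maps $\phi_t:\mathbb U^t\to\mathbb V^{t+\delta}$ and $\psi_t:\mathbb V^t\to\mathbb U^{t+\delta}$ that commute with the structure maps, and whose composites $\psi_{t+\delta}\phi_t$ and $\phi_{t+\delta}\psi_t$ are structure maps. Maps of spaces satisfying these relations up to homotopy induce an interleaving in every degree.

The infimum of such $\delta$ is $d_i(\mathbb U,\mathbb V)$. When no degree is specified, we take the supremum over degrees. For $q$-tame modules, $d_i$ equals the bottleneck distance between the diagrams [6].

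**Lemma 2.1.** *Let $b\le s\le\tau$ with $b+\tau\le2s$. If the rank of $\mathbb U^b\to\mathbb U^t$ exceeds $\dim\mathbb V^s$ for all $t\in[b,\tau)$, then $d_i(\mathbb U,\mathbb V)\ge\tau-s$.*

*Proof.* If $\delta<\tau-s$, then $b+\delta\le s$. A $\delta$-interleaving would factor $\mathbb U^b\to\mathbb U^{s+\delta}$ through $\mathbb V^s$. ∎

## 3 Weighted Čech filtrations

### 3.1 Definition

Fix $p\in[1,\infty]$ and let $N(a,b)$ be the $\ell^p$-norm of $(a,b)$. For $a,b\ge0$ we have $\lambda(a+b)\le N(a,b)\le a+b$. We also use the following standard fact:
$$\text{for }p\le2,\quad (A,B)\mapsto N(\sqrt A,\sqrt B)^2\ \text{ is concave and superadditive.}\tag{2}$$

For $X\subseteq E$ and $f:E\to\mathbb R^+$, set
$$\overline B_f(x,t)=\{y:N(|y-x|,f(x))\le t\},\qquad V^t[X,f]=\bigcup_{x\in X}\overline B_f(x,t).$$
This is the *weighted Čech filtration* of [1]. Its persistence module is $\mathbb V[X,f]$. Clearly,
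$$\|f-g\|_\infty\le w\ \Longrightarrow\ \overline B_f(x,t)\subseteq\overline B_g(x,t+w).\tag{3}$$

**Definition 3.1.** A pair $(\Gamma,f)$ is *admissible* if $\Gamma$ is compact and nonempty, and $f$ is $1$-Lipschitz and at least the distance function $d_\Gamma$. Let $K$ be the convex hull of $\Gamma$, and let
$$t_\Gamma(y)=\min_{\gamma\in\Gamma}N(|y-\gamma|,f(\gamma)).$$
The *bias* of the pair is $\max_\Gamma f$, and its *covering time* is $\max_Kt_\Gamma$. The pair has *type $(c,\tau)$* if these two numbers are at most $c$ and $\tau$ respectively.

The function $t_\Gamma$ is $1$-Lipschitz, with sublevel sets $V^t[\Gamma,f]$. We write $P$ for the projection onto $K$, and $\pi(x)$ for a chosen point of $\Gamma$ nearest to $x$.

**Lemma 3.2.** *Let $(\Gamma,f)$ be admissible, with bias at most $c$.*

*(i) If the balls $\overline B_f(\gamma,t)$, $\gamma\in\Gamma$, have a common point, then the covering time is at most $t$.*

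*(ii) If $Z\subseteq K\subseteq V^t[Z,f]$, then $V^t[Z,f]$ is contractible.*

*(iii) If $\epsilon=\lambda c+(1-\lambda)s$ and $t+\epsilon\le s$, then $\overline B_f(x,t)\subseteq\overline B_f(\pi(x),t+\epsilon)$ for all $x\in E$.*

*Proof.* (i) Let $o$ be a common point and $y\in K$. The affine function $z\mapsto|y-z|^2-|o-z|^2$ is nonpositive at $y$, hence at some $\gamma\in\Gamma$. The ball around this $\gamma$ contains $y$.

(ii) Moving $y$ straight to $P(y)$ does not increase its distance to any center. This is a deformation retraction onto $K$.

(iii) For $y\in\overline B_f(x,t)$ we have $|y-\pi(x)|\le|y-x|+f(x)\le t/\lambda$. Since $t\le\lambda(s-c)$, we also have $t/\lambda+c\le t+\epsilon$. ∎

### 3.2 Stability

We first control the classes that outliers create at large times. Consider the following condition on $\epsilon$:
$$\epsilon\ge\tau/4\qquad\text{or}\qquad2\epsilon\ge(1-\lambda)\tau+\max\{c,(1-\lambda)\tau\}.\tag{4}$$

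**Proposition 3.3.** *Let $(\Gamma,f)$ be admissible of type $(c,\tau)$, let $X\supseteq\Gamma$, and let $\epsilon$ satisfy (4). If $t+2\epsilon\ge\tau$, then the inclusion $V^t[X,f]\to V^{t+2\epsilon}[X,f]$ is homotopic to the constant map at any point of $V^\tau[\Gamma,f]$.*

*Proof.* The set $V^\tau[\Gamma,f]$ is contractible and contains $K$. So it suffices to prove that $[y,P(y)]\subseteq V^{t+2\epsilon}[X,f]$ whenever $x\in X$ and $y\in\overline B_f(x,t)$.

Suppose that a point $z$ of this segment is not covered. Then $y\notin K$. Measure heights along the line directed from $P(y)$ to $y$, with $P(y)$ at height $0$. Points of $K$ have nonpositive height. Let $\gamma=\pi(x)$, and let $\eta$, $H$, $-k$ be the heights of $z$, $x$, $\gamma$. Let $a$ be the distance from $x$ to the line.

We have $t+2\epsilon<t_\Gamma(z)\le\tau+\eta$, and $|z-x|>|y-x|+2\epsilon$. The latter forces $H>\eta$, since otherwise $|z-x|\le|y-x|$. It then gives $a+H-\eta\ge|z-x|>a+2\epsilon$. Thus
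$$\eta>t+2\epsilon-\tau,\qquad H>\eta+2\epsilon.\tag{5}$$
As $H\le|x-\gamma|\le f(x)\le t$, we obtain $4\epsilon<\tau$. Hence the second alternative of (4) holds. With $\kappa=(1-\lambda)\tau$, we have $\kappa\le\epsilon<\tau/4$, so $\lambda>3/4$ and $p<2$.

Let $b$ be the length of the component of $x-\gamma$ orthogonal to the line. By (2),
$$t^2\ge N\Big(a,\sqrt{b^2+(H+k)^2}\Big)^2\ge\lambda^2(a+b)^2+(H+k)^2.$$
Put $S=t+\kappa$ and $\ell=\eta+k$. Since $z$ is not covered, $|z-\gamma|>t+2\epsilon-c\ge S$, and so $(a+b)^2>S^2-\ell^2$. Also $H+k\ge\ell+\kappa$ by (5). Therefore
$$(S-\kappa)^2>\lambda^2(S^2-\ell^2)+(\ell+\kappa)^2,$$
which rearranges to $(S+\ell)\big((1-\lambda^2)(S-\ell)-2\kappa\big)>0$. But $S-\ell<\tau$ by (5), and $(1-\lambda^2)\tau\le2\kappa$. This is a contradiction. ∎

**Proposition 3.4.** *Let $(\Gamma,f)$ and $(\Omega,g)$ be admissible of type $(c,\tau)$, with $\|f-g\|_\infty\le w$. Let $X\supseteq\Gamma$ and $Y\supseteq\Omega$. Then $\mathbb V[X,f]$ and $\mathbb V[Y,g]$ are $(w+\epsilon)$-interleaved in each of the following cases:*

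*(a) $\epsilon$ satisfies (4), and whenever $t+\epsilon<\tau$,*
$$V^t[E,f]\subseteq V^{t+\epsilon}[\Gamma,f],\qquad V^t[E,g]\subseteq V^{t+\epsilon}[\Omega,g];$$

*(b) $\epsilon=\tau/2$.*

*Proof.* Put $\delta=w+\epsilon$. It satisfies (4).

(a) If $t+\delta<\tau$, then $V^t[X,f]\subseteq V^{t+w}[E,g]\subseteq V^{t+\delta}[\Omega,g]$, and we let $\phi_t:V^t[X,f]\to V^{t+\delta}[Y,g]$ be the inclusion. Otherwise let $\phi_t$ be the constant map at a fixed point of $V^\tau[\Omega,g]$. That set is contractible, so the $\phi_t$ commute with the inclusions up to homotopy. Define $\psi_t$ symmetrically.

If $t+2\delta<\tau$, both composites are inclusions. Otherwise they are constant, and Proposition 3.3 shows that they are homotopic to the inclusions.

(b) Let $\omega$ minimize $g$ on $\Omega$. Then $g(\omega)\le\tau$, and $g(\omega)\le g(x)+d_\Omega(x)\le2g(x)$ for every $x$. Hence $g(\omega)\le\inf g+\tau/2\le\inf f+\delta$. So $\omega\in V^{t+\delta}[Y,g]$ whenever $V^t[X,f]$ is nonempty. Take every $\phi_t$ constant at $\omega$, define $\psi_t$ symmetrically, and apply Proposition 3.3. ∎

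### 3.3 Weighted Vietoris–Rips filtrations

The simplices of $R^t[X,f]$ are the finite subsets of $X$ whose balls $\overline B_f(x,t)$ are nonempty and meet pairwise. Let $\mathbb V_R[X,f]$ be the associated module.

For an admissible pair with covering time $\tau$, let $t_R$ be the first time at which all the balls of $\Gamma$ are nonempty and meet pairwise. Set
$$T(\Gamma,f)=\min\{t_R,\ 400\tau\}.$$

**Proposition 3.5.** *Let $(\Gamma,f)$, $(\Omega,g)$, $X$, $Y$, $w$ be as in Proposition 3.4. Let $T>0$ be at least $T(\Gamma,f)$ and $T(\Omega,g)$. Then*
$$d_i(\mathbb V_R[X,f],\mathbb V_R[Y,g])\le w+\lambda c+(1-\lambda)T.$$

The proof is in Appendix A.

## 4 DTM-filtrations

### 4.1 The distance to measure

Fix $m\in(0,1)$. A *cluster* of a probability measure $\mu$ is a probability measure $\sigma$ with $m\sigma\le\mu$. Put $F_\sigma(x)=(\int|x-\gamma|^2d\sigma(\gamma))^{1/2}$. We use the following facts from [5, Section 3]:

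- $d_\mu(x)=\min_\sigma F_\sigma(x)$, the minimum being over clusters;
- $d_\mu$ is $1$-Lipschitz;
- $\|d_\mu-d_\nu\|_\infty\le m^{-1/2}W_2(\mu,\nu)$.

In particular, $(\Gamma,d_\mu)$ is admissible when $\mu$ has compact support $\Gamma$. If $\sigma$ has barycenter $\bar\sigma$ and variance $v$, then $F_\sigma(x)^2=|x-\bar\sigma|^2+v$.

### 4.2 Stability for every $p$

From now on, $\mu,\nu,\mu',\nu'$, their supports and $W$ are as in the introduction.

**Theorem 4.1.** *If $(\Gamma,d_{\mu'})$ and $(\Omega,d_{\nu'})$ have type $(c,\tau)$, then*
$$d_i(\mathbb V[X,d_\mu],\mathbb V[Y,d_\nu])\le W+\min\{\lambda c+(1-\lambda)\tau,\ \tau/2\}.$$
*If $T>0$ is at least $T(\Gamma,d_{\mu'})$ and $T(\Omega,d_{\nu'})$, then*
$$d_i(\mathbb V_R[X,d_\mu],\mathbb V_R[Y,d_\nu])\le W+\lambda c+(1-\lambda)T.$$
*In neither bound can the coefficient $1-\lambda$ be lowered.*

*Proof.* By (3), replacing $d_\mu$ with $d_{\mu'}$ and $d_\nu$ with $d_{\nu'}$ costs at most the first and third terms of $W$. Apply Propositions 3.4 and 3.5, with $w$ the second term.

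For the first bound, case (b) gives the error $\tau/2$, which is the minimum if $c>\tau$. If $c\le\tau$, then $\epsilon=\lambda c+(1-\lambda)\tau$ is at least $\max\{c,(1-\lambda)\tau\}$. So it satisfies (4), and case (a) applies by Lemma 3.2(iii). Optimality follows from Example 1 below. ∎

Since $1-\lambda\le1-1/p$, Lemma 3.2(i) shows that the theorem implies (1). To see the gain, take the uniform measure on $\{0,\dots,n\}^d$ with $m\le(n+1)^{-d}$. Its bias is $0$ and its covering time is $\sqrt d/2$, whereas $t^*=n\sqrt d/2$.

### 4.3 The optimal error term

For $c\ge0$ and $\tau>0$, let $\mathcal E_p(c,\tau)$ be the supremum of
$$d_i(\mathbb V[X,d_\mu],\mathbb V[Y,d_\nu])-W$$
over all dimensions, all $m$, and all measures as above with $W<\infty$ and reference pairs of type $(c,\tau)$. It is the smallest error term for which the stability theorem is true.

For $0\le k\le r$, put $L=\sqrt{r^2-k^2}$ and define
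$$e(r,k)=\min_{0\le a\le L}N\Big(a,\sqrt{(L-a)^2+k^2}\Big),\qquad D(r,k)=N(r,\sqrt2\,k)-e(r,k).$$

**Theorem 4.2.**

*(i) For all $c$, we have $\mathcal E_1(c,\tau)=\min\{c,\tau/2\}$.*

*(ii) For $4\le p\le\infty$ and all $c$, we have $\mathcal E_p(c,\tau)=(1-\lambda)\tau$.*

*(iii) Let $1<p<\infty$ and $c\le\tau/10$. Put $h=c/\sqrt2$ and $\rho=(\tau^p-c^p)^{1/p}$. Then $\mathcal E_p(c,\tau)$ equals*
$$\beta=\max\big\{(1-\lambda)\tau,\ \ \tau-e(\rho,h),\ \ N(h,c)-h\big\}.$$

The three terms are $D(\tau,0)$, $D(\rho,h)$ and $D(h,h)$. Lemma B.1(b) gives $\beta=\tau-\sqrt{\tau^2/2-c^2/4}$ for $p=2$. We shall see that $\beta=(1-\lambda)\tau$ for $p\ge2.31$.

### 4.4 Proof of the upper bounds

Theorem 4.1 gives the upper bound in (i), and in (iii) when $c=0$. For the other cases we use Proposition 3.4(a). Condition (4) holds in (ii) because $1-\lambda\ge1/4$, and in (iii) by Lemma B.2.

Let $f=d_{\mu'}$, the argument for $\nu'$ being identical. Take $x,y\in E$ and put
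$$t=N(|x-y|,f(x)),\qquad s=\min\{t_\Gamma(y),\tau\}.$$
It suffices to show that $s-t$ is at most the claimed error term.

Choose a cluster $\sigma$ of $\mu'$ with $f(x)=F_\sigma(x)$. Let $v$ be its variance, and put $F=F_\sigma(y)$. Since $|x-\bar\sigma|\ge|y-\bar\sigma|-|x-y|$,
$$t\ge e(F,\sqrt v).\tag{6}$$
Note also that $f\le F_\sigma$ and $\int F_\sigma^2\,d\sigma=2v$. The properties of $e$ used below are collected in Lemma B.1.

**Part (ii).** We show that $t_\Gamma(y)\le t/\lambda$, which gives $s-t\le(1-\lambda)\tau$. This is trivial if $F=0$, so rescale to $F=1$. Take a coordinate axis on which $\bar\sigma$ is at $0$ and $y$ is at $L=\sqrt{1-v}$.

Consider the ball with diameter $[-v,1]$ on this axis. The value of $F_\sigma$ at its center equals its radius, so the ball contains some $\gamma\in\Gamma$.

The convex function $G(z)=|z-y|^4+F_\sigma(z)^4$ attains its maximum over the ball on the boundary sphere. There, $|z-y|^2$ and $F_\sigma(z)^2$ are affine in the axial coordinate, so the maximum is attained at $-v$ or $1$. Using $(L+v)^2\le(L^2+v)(1+v)=1+v$ and $(1-L)^2\le v$, we get
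$$t_\Gamma(y)^4\le G(\gamma)\le\max\{(L+v)^4+(v^2+v)^2,\ (1-L)^4+(1+v)^2\}\le(1+v)^2(1+v^2).$$

Now let $a\ge0$ and $q=\sqrt{(L-a)^2+v}$. Minimizing a quadratic in $a$ gives
$$(1-v)a^2+(1+v)q^2\ge\tfrac12(1+v)(1+v^2).$$
By Cauchy–Schwarz, $8(a^4+q^4)\ge(1+v)^2(1+v^2)$. The power mean inequality yields
$$t_\Gamma(y)\le2\Big(\frac{a^4+q^4}2\Big)^{1/4}\le\frac{N(a,q)}\lambda.$$
Minimizing over $a$ and using (6) proves the claim.

**Part (iii), $p\le2$.** Put $k=\min\{h,\sqrt v\}$, so that $\int f^2d\sigma\le2k^2$. By (2) and Jensen's inequality,
$$t_\Gamma(y)^2\le\int N(|\gamma-y|,f(\gamma))^2d\sigma(\gamma)\le N(F,\sqrt2\,k)^2.$$
Also $t\ge e(F,k)$. Scale $(F,k)$ down to a pair $(r,k')$ with $N(r,\sqrt2\,k')=s$. Then $s-t\le D(r,k')\le\beta$ by Lemma B.3.

**Part (iii), $p>2$.** Suppose that $s-t>\beta$, and note that $\beta>2.9c$. Put $r=(s^p-c^p)^{1/p}$. All points of $\Gamma$ are at distance at least $r$ from $y$, so $F\ge r$ and $t\ge r/2$. As $s\le r+c$, it follows that $r>3.8c$. We shall prove that
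$$t\ge t_0:=\min\{\lambda s,\ e(r,h)\}.\tag{7}$$
By Lemma B.1(d), this gives $s-t\le\max\{(1-\lambda)\tau,c,D(\rho,h)\}\le\beta$, a contradiction.

If $v\ge h^2$, then (7) follows from (6). So let $u=v/h^2<1$. On $[0,s^2]$, consider the concave decreasing function
$$\Phi(B)=(s^p-B^{p/2})^{2/p}=s^2-B\chi(B),$$
where $\chi(0)=0$. The function $\zeta\mapsto1-(1-\zeta)^{2/p}$ is convex and vanishes at $0$, so $\chi(B)/B^{p/2-1}$ is nondecreasing. With $\chi_0=\chi(c^2)$, this gives
$$\chi_0\le(c/s)^{p-2},\qquad\chi(v)\le2^{1-p/2}\chi_0.\tag{8}$$

For $\gamma\in\Gamma$, let $B_\gamma=\min\{c^2,F_\sigma(\gamma)^2\}\in[v,c^2]$. Then $|\gamma-y|^2\ge\Phi(B_\gamma)$ and $\int B_\gamma\,d\sigma\le2v$. Bounding $\Phi$ below by its chord on $[v,c^2]$, we obtain
$$\begin{aligned}F^2&\ge\Phi(v)-\frac v{c^2-v}\big(\Phi(v)-\Phi(c^2)\big)\\&=s^2-2\chi_0v+\frac{v(c^2-2v)}{c^2-v}\big(\chi_0-\chi(v)\big).\end{aligned}$$
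If $\chi_0\le1/2$, then $t\ge\lambda\sqrt{F^2+v}\ge\lambda s$, as required.

Otherwise (8) gives $p<3$ and $\chi_0-\chi(v)\ge\frac12(1-2^{1-p/2})\ge\theta$, where $\theta=(p-2)/7$. Since $r^2=s^2-\chi_0c^2$, we then have
$$F^2\ge(1-u)s^2+ur^2+\theta v(1-u).\tag{9}$$

For $\zeta\in[0,h^2]$, define $A(\zeta)$ by $e(\sqrt{A(\zeta)},\sqrt\zeta)=t_0$. This is possible because $t_0\ge\lambda r>h$. We have $A(0)\le s^2$ and $A(h^2)\le r^2$. In the notation of Lemma B.1(c),
$$-A'(\zeta)=a/b=(1-\zeta/q^2)^{-\frac{p-2}{2p-2}},\qquad q\ge2^{-1/p}t_0\ge r/2>1.9c.$$
Hence $1\le-A'\le1.2^{(p-2)/2}\le1+\theta$, and therefore
$$A(v)\le s^2-v,\qquad A(v)\le r^2+(1+\theta)(h^2-v).$$
Averaging these with weights $1-u$ and $u$, and comparing with (9), gives $A(v)\le F^2$. By (6), this proves (7). ∎

For $p\ge2.31$ and $c\le\tau/10$, the first inequality of (8), taken with $s=\tau$, gives $\rho^2+h^2\ge\tau^2$. Hence $e(\rho,h)\ge\lambda\tau$. As $D(h,h)\le c$, we get $\beta=(1-\lambda)\tau$ in this range.

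### 4.5 Proof of the lower bounds

Each example consists of a measure $\mu'$, with support $\Gamma$ and DTM $f$ of type $(c,\tau)$, and a compact set $X\supseteq\Gamma$. Take $\nu=\nu'=\mu'$. Obtain $\mu$ by mixing $\mu'$ with a vanishing proportion of a probability measure of support $X$. Then $W\to0$, and (3) gives
$$\mathcal E_p(c,\tau)\ge d_i(\mathbb V[X,f],\mathbb V[\Gamma,f]).$$

**Example 1: the term $(1-\lambda)\tau$** (from [1]). Let $\mu'$ be uniform on $\Gamma=\{\pm\tau\}\subset\mathbb R$, let $m\le1/2$, and let $X=\Gamma\cup\{\pm\tau/2\}$. Then $f=d_\Gamma$. The set $V^t[\Gamma,f]$ has two components for $t<\tau$, while $V^{\lambda\tau}[X,f]$ is connected. Lemma 2.1 gives the bound. It also holds for the Rips filtrations, which have the same $H_0$, and here $T(\Gamma,f)=\tau$.

**Example 2: the case $p=1$.** By monotonicity of $\mathcal E_1$ in $c$, we may assume $0<c\le\tau/2$. Put $\rho=\tau-c\ge c$ and take $m\le2/7$. Place mass $3m/4$ at each of $\pm\rho$, and split the rest equally between $\pm(\rho+2c)$.

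Then $f$ equals $c$ at the inner points and $0$ at the outer ones. The covering time is $t_\Gamma(0)=\tau$, so the two components present at time $0$ stay apart until time $\tau$.

On the other hand, $f\le\rho$ on $K$. Indeed:

- for $0\le x\le\rho$, we have $f(x)^2\le\frac34(\rho-x)^2+\frac14(\rho+x)^2\le\rho^2$;
- for $0\le x\le c$, we have $f(\rho+x)^2\le\frac34x^2+\frac14(2c-x)^2\le c^2$;
- on $[\rho+c,\rho+2c]$, we have $f\le c$ by the Lipschitz property.

So $V^\rho[K,f]$ is contractible. With $X=K$, Lemma 2.1 gives the lower bound $c$.

In the last two examples, $1<p<\infty$ and $0<c\le\tau/10$.

**Example 3: the term $\tau-e(\rho,h)$.** We only need $p\le2.31$. Work in the plane, with $m\le1/24$ and $\alpha=\arcsin(h/\rho)<5^\circ$. For $j=1,\dots,12$, place a pair of points, of mass $m/2$ each, at radius $\rho$ and angles $30^\circ j\pm\alpha$. Split the remaining mass equally among the twelve points at radius $\tau$ and angles $30^\circ j+15^\circ$.

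At the outer points $f=0$. The nearest neighbor of an inner point is its partner, at distance $2h$, so $f=c$ there. Thus every ball reaches the origin exactly at time $\tau$. By Lemma 3.2(i), the pair has type $(c,\tau)$.

The polygon joining the 36 points in angular order has edges of length at most $\tau\sqrt{0.01+4\sin^27.5^\circ}<0.28\tau$. It therefore lies in $V^{0.24\tau}[\Gamma,f]$. It winds around the origin, so its class is nonzero at all times before $\tau$.

Each inner pair defines a cluster of variance $h^2$, whose barycenter has norm $L=\rho\cos\alpha$. The twelve discs of radius $L$ around these barycenters cover the centered disc of radius $2L\cos15^\circ>\tau$, hence cover $K$. For $y\in K$, take a barycenter within distance $L$, and the best center on the segment joining it to $y$. This shows that $y\in V^{e(\rho,h)}[K,f]$. So that set is contractible, by Lemma 3.2(ii).

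Finally, $e(\rho,h)\ge\lambda\rho\ge0.62\tau$. For $p\le2$ this follows from $\lambda>0.7$ and $\rho\ge0.9\tau$, and for $2\le p\le2.31$ from $\lambda>0.67$ and $\rho>0.99\tau$. Lemma 2.1 now applies in degree $1$, with $X=K$, $b=0.24\tau$ and $s=e(\rho,h)$.

**Example 4: the term $N(h,c)-h$.** Let $n\ge1$ and $\theta=\sqrt{n/(n+1)}$. For small $\eta>0$, let $Z$ be a finite $\eta$-dense subset of the sphere $S\subset\mathbb R^{n+1}$ of center $0$ and radius $\tau/2$. Take another Euclidean space $E'$, with an orthonormal basis $(u_{z,j})$ indexed by $z\in Z$ and $0\le j\le n$. Let $\mu'$ be uniform on $\Gamma=\{(z,hu_{z,j})\}$, let $m=1/|Z|$, and let $X=\Gamma\cup(Z\times\{0\})$.

Then $f=\theta c$ on $\Gamma$, and $f=h$ on $Z\times\{0\}$. All balls of $\Gamma$ contain the origin at time $\tau$, so the pair has type $(c,\tau)$.

A ball containing $n+1$ points of $\Gamma$ has radius at least $\theta h$, as one sees by projecting to $E'$. So the nerve has no $n$-simplex for $t<\theta N(h,c)$, and the nerve theorem gives $H_n(V^t[\Gamma,f])=0$ for these $t$.

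In contrast, $S\times\{0\}\subseteq V^{h+\eta}[X,f]$. Its class is nonzero at all times before $\tau/2$, because until then no ball meets $\{0\}\times E'$. A $\delta$-interleaving with $\delta<\theta N(h,c)-h-\eta\le c$ would kill this class by time $h+\eta+2\delta<\tau/2$, which is impossible. Let $\eta\to0$ and $n\to\infty$.

This completes the proof of Theorem 4.2. ∎

## 5 Conclusion

The effect of outliers on a DTM-filtration is controlled by the time needed to cover the convex hull of the underlying set, however large its diameter. The optimal coefficient of that time is $1-2^{1/p-1}$, and for $p\ge4$ no bias term is needed.

We have not determined $\mathcal E_p(c,\tau)$ when $1<p<4$ and $c>\tau/10$, although Theorem 4.1 applies there. Our optimality statements range over all dimensions and mass parameters, so smaller errors may hold when these are fixed. For the Rips filtrations, we make no optimality claim about the number $400$ or the dependence on $c$.

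## Appendix A. Supplementary results for Section 3

For all $x,z\in E$, expanding the inequality $|z-\pi(z)|^2\le|z-\pi(x)|^2$ around $x$ gives
$$|x-\pi(z)|^2\le d_\Gamma(x)^2+2|x-z|\,|\pi(x)-\pi(z)|.\tag{10}$$
Below, a vertex counts as adjacent to itself.

**Lemma A.1.** *Let $A$ be a subcomplex of a flag complex $B$. Assign to each simplex $\sigma$ of $A$ a vertex $\gamma_\sigma$ of $B$, adjacent to all vertices of $\sigma$ and to all $\gamma_{\sigma'}$ with $\sigma'\subseteq\sigma$. Then the inclusion $A\to B$ is homotopic to the simplicial map $\sigma\mapsto\gamma_\sigma$ on the barycentric subdivision $\operatorname{sd}A$.*

*Proof.* Choose $x_\sigma\in\sigma$. The map $\sigma\mapsto x_\sigma$ is linearly homotopic to the inclusion. For a chain $\sigma_0\subset\dots\subset\sigma_n$, each set $\{x_{\sigma_0},\dots,x_{\sigma_j},\gamma_{\sigma_j},\dots,\gamma_{\sigma_n}\}$ is a simplex of $B$. These sets define a homotopy on the standard triangulation of $\operatorname{sd}A\times[0,1]$. ∎

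**Lemma A.2.** *Suppose that $d_\Gamma\le\tau$ on $K$, and let $M>0$ satisfy $M\ge398\tau$. Let $Z\supseteq\Gamma$, with $d_\Gamma\le M$ on $Z$. Give each $x\in Z$ a closed ball of radius $a_x\in[0,1.01M]$, with $a_x\ge M$ on $\Gamma$. Then the flag complex of their intersection graph is contractible.*

*Proof.* By the weighted Vietoris–Rips lemma [3], finitely many pairwise intersecting Euclidean balls have a common point once their radii are multiplied by $\sqrt2$. (This is immediate if a radius is zero.) Projecting such a point, we obtain for each simplex $\sigma$ a point $o_\sigma\in\operatorname{conv}\sigma$ with $|o_\sigma-x|\le\sqrt2a_x$ for all $x\in\sigma$. Put $\gamma_\sigma=\pi(o_\sigma)$.

If $d_K(z)\le M$, then
$$|\pi(z)-P(z)|^2\le d_\Gamma(z)^2-d_K(z)^2\le2M\tau+\tau^2\le\Delta^2,\qquad\Delta:=0.08M.$$
This applies to the points of $Z$ and, by convexity of $d_K$, to $o_\sigma$.

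Let $x\in\sigma$ and $a=a_x$. If $a\le M/2$, then (10) gives
$$|x-\gamma_\sigma|^2\le M^2+2\sqrt2a(\sqrt2a+2\Delta)\le(M+a)^2.$$
If $a\ge M/2$, we use $|x-P(z)|^2\le d_K(x)^2+|x-z|^2$, which follows from $\langle z-P(z),P(x)-P(z)\rangle\le0$. It gives
$$|x-\gamma_\sigma|\le\sqrt{M^2+2a^2}+\Delta\le M+a.$$
By convexity, the last inequality only needs checking at $a=M/2$ and $a=1.01M$. So $\gamma_\sigma$ is adjacent to $x$ in both cases.

For $\sigma'\subseteq\sigma$ we have $|o_\sigma-o_{\sigma'}|\le1.01\sqrt2M$, hence $|\gamma_\sigma-\gamma_{\sigma'}|\le1.6M$. By Lemma A.1, the identity is homotopic to $\sigma\mapsto\gamma_\sigma$.

Fix $\gamma_0\in\Gamma$ and consider the maps $\sigma\mapsto\pi((1-u)\gamma_\sigma+u\gamma_0)$, for $u\in[0,1]$. The images of a chain under the maps of parameters $u$ and $u'$ together have diameter at most $1.6M+2\tau+|u-u'|\operatorname{diam}\Gamma$. This is at most $2M$ for small $|u-u'|$. So a finite sequence of contiguous maps leads to a constant map. ∎

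**Proof of Proposition 3.5.** Let $c_0$ and $\tau_0$ be the bias and covering time of $(\Gamma,f)$. The Lipschitz property gives $t_\Gamma\ge\lambda f$, so $c_0\le2\tau_0$. Also $c_0\le t_R$. The same holds for $(\Omega,g)$, so we may assume $c\le T$. Then $\epsilon=\lambda c+(1-\lambda)T\ge c$.

We claim that $R^T[\Gamma,f]$ is contractible and that, for $t+2\epsilon\ge T$, the inclusion $R^t[X,f]\to R^{t+2\epsilon}[X,f]$ is homotopic to a constant map with value in $\Gamma$.

*Case $T\ge t_R$.* Here $R^T[\Gamma,f]$ is a full simplex, and $\operatorname{diam}\Gamma\le2T$. Let $a_x$ be the radius of $\overline B_f(x,t)$. For a simplex $\sigma$ of $R^t[X,f]$, choose a vertex $x'$ of smallest radius and put $\gamma_\sigma=\pi(x')$.

Let $x\in\sigma$ and $M=t+4(1-\lambda)T$. At time $t+2\epsilon$, the radii at $x$ and $\gamma_\sigma$ sum to at least $(a_x+2\epsilon)+(t+2\epsilon-c)\ge a_x+M$. If $t\le4\lambda T$, then
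$$|x-\gamma_\sigma|\le a_x+a_{x'}+f(x')\le a_x+t/\lambda\le a_x+M.$$
Otherwise $M\ge4T$, and (10) gives $|x-\gamma_\sigma|^2\le t^2+8a_xT\le(a_x+M)^2$. Lemma A.1 proves the claim.

*Case $T\ge400\tau_0$.* Lemma A.2, with $M=T-c_0$, shows that $R^T[\Gamma,f]$ is contractible. If $t+\epsilon\le T$, then by Lemma 3.2(iii) the inclusion is contiguous to $\pi$, which maps into $R^T[\Gamma,f]$.

Otherwise, start from the balls at time $t$ and give those centered on $\Gamma$ the radius $M=t+\epsilon$. The resulting flag complex lies between $R^t[X,f]$ and $R^{t+2\epsilon}[X,f]$, and is contractible by Lemma A.2. This proves the claim.

Now put $\delta=w+\epsilon$. For $t+\delta<T$, let $\phi_t$ be the nearest-point map to $\Omega$. By (3) and Lemma 3.2(iii), $\overline B_f(x,t)\subseteq\overline B_g(\phi_t(x),t+\delta)$, so $\phi_t$ is simplicial. For larger $t$, let $\phi_t$ be constant at a fixed point of $\Omega$. Define $\psi_t$ symmetrically.

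These maps commute with the inclusions up to homotopy, by the first part of the claim. If $t+2\delta<T$, the composites are contiguous to the inclusions, again by containment of balls. Otherwise they are constant, and the claim applied at time $t+2w$ finishes the proof. ∎

## Appendix B. Supplementary results for Section 4

Throughout, $1<p<\infty$ and $0<c\le\tau/10$. Thus $\rho\ge0.9\tau\ge9c$.

**Lemma B.1.**

*(a) The function $e$ is continuous, homogeneous of degree one, increasing in $r$ and nondecreasing in $k$. Moreover $e(r,0)=\lambda r$ and $e(r,r)=r$.*

*(b) We have $e(r,k)\le\lambda\sqrt{r^2+k^2}$ if $p\le2$, and the reverse inequality if $p\ge2$.*

*(c) For $0<k<r$, the minimizer $a$ is unique and lies in $(0,L)$. With $b=L-a$ and $q=\sqrt{b^2+k^2}$,*
$$\Big(\frac aq\Big)^{p-1}=\frac bq,\qquad\frac ab=\Big(\frac qb\Big)^{\frac{p-2}{p-1}},\qquad de=\Big(\frac qe\Big)^{p-1}\frac{b\,d(r^2)+a\,d(k^2)}{2qL}.$$

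*(d) For $h\le r\le\rho$, we have $D(r,h)\le\max\{c,D(\rho,h)\}$.*

*Proof.* The function $a\mapsto a^p+q^p$ has positive second derivative on $(0,L)$. Its derivative $p(a^{p-1}-q^{p-2}b)$ is negative at $0$ and positive at $L$. So the minimizer is unique, interior and smooth in $(r,k)$. Differentiating $q^2=r^2-2aL+a^2$ at fixed $a$ gives (c), and (a) follows.

For $p=2$ the minimum is $\sqrt{(r^2+k^2)/2}$. Comparing $N$ with $2^{1/p-1/2}$ times the Euclidean norm gives (b).

Since $\partial_kD\le\sqrt2$, Euler's identity gives $r\,\partial_rD(r,h)\ge D(r,h)-c$. Now $D(h,h)\le c$, and once $D(\cdot,h)$ exceeds $c$ it keeps increasing. This proves (d). ∎

**Lemma B.2.** *If $\beta<c$, then $1-\lambda<c^2/\tau^2$, and in particular $p<1.02$. In all cases, $\epsilon=\beta$ satisfies (4).*

*Proof.* Condition (4) is clear if $\beta\ge c$. Suppose $\beta<c$. Then $\lambda>0.9$, so $p<2$.

The probability vector $(\rho,c)/(\rho+c)$ has smaller entry at most $1/10$, so its entropy is at most $\frac12\ln2$. By Jensen's inequality, the sum of the $p$-th powers of its entries is at least $2^{-(p-1)/2}$. That is, $\tau\ge\sqrt\lambda(\rho+c)$. Hence
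$$\tau-c-\lambda\rho\ge(1-\sqrt\lambda)(\sqrt\lambda\rho-c)\ge0.4(1-\lambda)\rho.$$
On the other hand, $\tau-c<e(\rho,h)\le\lambda\rho+c^2/(4\rho)$ by Lemma B.1(b). So $1-\lambda<0.625\,c^2/\rho^2<c^2/\tau^2\le0.01$.

Finally, $(1-\lambda)\tau<c/10$ and $\beta\ge\lambda(h+c)-h>0.98c$, which give (4). ∎

**Lemma B.3.** *Let $p\le2$. If $0\le k\le\min\{r,h\}$ and $N(r,\sqrt2\,k)\le\tau$, then $D(r,k)\le\beta$.*

*Proof.* The function $D$ is nonnegative and homogeneous, so we may assume that $N(r,\sqrt2\,k)=\tau$ or $k=h$.

On the first curve, $d(r^2)/d(k^2)=-2\big(r/(\sqrt2\,k)\big)^{2-p}\le-2$. Since $a\le b$ in Lemma B.1(c), $e$ decreases along this curve as $k$ grows. So we may assume $k=h$ and $h\le r\le\rho$.

If $\beta\ge c$, Lemma B.1(d) concludes. Otherwise $\delta:=p-1<0.02$ by Lemma B.2. We show that every interior critical point of $D(\cdot,h)$ is a strict local minimum. The maximum is then $D(h,h)$ or $D(\rho,h)$.

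In the notation of Lemma B.1(c), put
$$\alpha=\frac aq,\qquad z=\frac bq=\alpha^\delta,\qquad Q=\frac{r^2}{q^2}=1+2\alpha z+\alpha^2,\qquad\xi=\frac{h^2}{r^2}=\frac{1-z^2}Q.$$
The last formula shows that $r$ is an increasing function of $\alpha\in(0,1)$. By Lemma B.1(c), $\partial_rD$ has the sign of $\Theta-1$, where
$$\Theta=\frac{\alpha+z}{z\sqrt Q}\left(\frac{N(1,\alpha)}{N(1,c/r)}\right)^{\delta}.$$

The first factor is at least $1$. So at a critical point, $\alpha\le c/r=\sqrt{2\xi}$. This forces $\xi>\delta$. Indeed, $\xi\le\delta$ would give $\alpha\le0.2$, and then $\xi\ge(1-25^{-\delta})/1.44\ge3\delta/1.44>\delta$.

The factor $N(1,c/r)^{-\delta}$ increases with $\alpha$. Using also $1+\alpha z\le Q$ and $(\alpha+z)^2=(1-\xi)Q$, we find at a critical point
$$\frac{d\log\Theta}{d\alpha}\ge\frac{1-\delta}{\alpha+z}-\frac{pz+\alpha}Q+\frac{\delta z}{1+\alpha z}\ge\frac{1-\delta}{\alpha+z}-\frac{\alpha+z}Q=\frac{\xi-\delta}{\alpha+z}>0.$$
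So $\partial_rD$ passes from negative to positive there. ∎
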